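\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\zno}{z_{\mathrm{no}}}
\newcommand{\zend}{z_{\mathrm{end}}}
\newcommand{\zgr}{z_{\mathrm{end}}^{\mathrm{greedy}}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\age}{\operatorname{age}}

\begin{document}

\title{Matching Bounds for the Separation between LZ77, LZ-End, and Grammar Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
LZ77~\cite{lz77} cuts a text into phrases, each of which is a new character or a copy of earlier text. LZ-End~\cite{KN13} also requires every source to end where a phrase ends. This allows fast random access in linear space~\cite{KS22,BG26}, but it costs extra phrases, and the greedy parsing used in practice is no longer optimal. For a string of length $n$, write $z$ and $\zno$ for the sizes of LZ77 with and without overlapping sources, $\zend$ and $\zgr$ for the sizes of optimal and greedy LZ-End, and $g$ for the size of a smallest grammar.

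Bille, G\o rtz, Jessen, Li, Tarnow, and Zhou~\cite{Bille26} recently constructed binary strings on which $\zend$, and therefore $g$, exceeds $\zno$ by a factor $\Omega(\log n)$. Their strings have $\zno=\Theta(\sqrt{n/\log n})$. Their bound is tight for optimal LZ-End. For greedy LZ-End it leaves a gap, since the best upper bound on the ratio is $O(\log^2n/\log\log n)$~\cite{GKM23}.

We study the following question: given both $n$ and the number of LZ77 phrases, how large can the two LZ-End parsings and the smallest grammar be?

\paragraph{Our results.}
The natural guess is $\Theta(k\log(n/k))$ when $\zno=k$, matching the classical conversion to grammars~\cite{Rytter03,Charikar05}. We prove this for all three measures when $k$ is polynomial in $n$. We disprove it for optimal LZ-End and grammars when $k$ is small. There are three bounds.
\begin{enumerate}
\item For all $C\log n\le k\le n/\log^2n$, where $C$ is a constant, some binary string of length $n$ has $\zno\le k$ and
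\[
\zend=\Omega\!\left(\frac{k\log(n/k)}{\log\bigl(2+\log(n/k)/\log k\bigr)}\right).
\]
\item Every string has $\zgr=O(z\log(2n/z))$. This closes the gap for greedy LZ-End: its worst-case ratio to LZ77 is $\Theta(\log n)$.
\item The classical bound $g=O(\zno\log n)$ can be improved by an unbounded factor whenever $\log\zno=(\log n)^{o(1)}$.
\end{enumerate}
Together they give the following worst-case sizes over binary strings of length $n$ with $\zno\le k$. Here $\varepsilon>0$ is any constant.
\begin{center}
\begin{tabular}{lll}
Range of $k$ & $\zend$ and $g$ & $\zgr$\\ \hline
$n^{\varepsilon}\le k\le n/\log^2n$ & $\Theta(k\log(n/k))$ & $\Theta(k\log(n/k))$\\
$\log k=(\log n)^{o(1)}$ & $o(k\log n)$ & $O(k\log n)$\\
$C\log n\le k\le(\log n)^{O(1)}$ & $\Theta(k\log n/\log\log n)$ & $O(k\log n)$
\end{tabular}
\end{center}
In terms of $k$ alone, the worst case of $\zend$ and $g$ is $\Theta(k^2/\log k)$. We do not determine the exact order between the first and last rows, nor that of greedy LZ-End for $k=n^{o(1)}$. There our bounds differ by a factor of at most $O(\log\log n)$.

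\paragraph{The Tiered String Construction.}
We stack several bit-reversal arrays, using the rows of one as the entries of the next, and append random prefixes of the top rows. Each prefix costs two LZ77 phrases. With $\tau$ tiers, it forces on average one new LZ-End phrase for every $O(\log 2\tau)$ levels of the underlying binary tree.

\paragraph{The Upper Bounds.}
While greedy LZ-End works through an LZ77 phrase, the unparsed part of that phrase becomes shorter and has more copies in the text. We select a canonical copy by random priorities. It changes only $O(\log n)$ times in expectation. As long as it stays fixed, the greedy phrases merge intervals left by earlier phrases, and each interval can be merged away only once.

For grammars, we repeatedly split intervals at LZ77 boundaries. We show that, at a typical length scale, only a small fraction of the boundaries cause a split into two long parts. Tabulating around these few boundaries lets one grammar rule cover many scales.

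\subsection*{Related work}
The closest work is that of Bille et al.~\cite{Bille26}. One tier of our construction is a cyclic version of their snapshot string. Lemma~\ref{lem:charge} is their charging argument stated for arbitrary words, and the binary code is theirs. For $k\ge n^\varepsilon$ our lower bound is a modest extension of theirs; the tiers and random prefixes matter for smaller $k$. They also mention an earlier $\Omega(\log n/\log\log n)$ construction based on the ruler string, which we use as scaffolding. Bit-reversal strings were previously used by Shibata and Fujie~\cite{SF26} to separate other compression measures.

Kempa and Saha~\cite{KS22} proved $\zgr=O(z\log^2n)$, and Gawrychowski, Kosche, and Manea~\cite{GKM23} saved a factor $\log\log n$. These methods also give bounds in terms of measures smaller than $z$, for which we claim nothing. Our proof borrows from the balancing of grammars~\cite{GJL21} the idea of tracking length and number of occurrences together. The random priorities are min-wise hashing~\cite{Broder97}.

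Charikar et al.~\cite{Charikar05} used addition chains to get $g/\zno=\Omega(\log n/\log\log n)$ on strings with $\zno=O(\log n)$; see~\cite{HLR16} for binary strings. Theorem~\ref{thm:grammar} shows that this ratio is optimal for such strings. Our splitting process is essentially Hagenah's quadratic conversion of composition systems, described in~\cite{Schleimer08}. The tabulation follows Yao's method for addition chains~\cite{Yao76}. The count in Lemma~\ref{lem:active} combines an argument in the style of path compression with a trade-off between depth and total edge length known from low-light trees~\cite{DES10} and height-bounded parsings~\cite{SF26}.

\paragraph{AI Declaration} This paper was written by an AI system and has not been refereed.

\paragraph{Organization.}
Section~\ref{sec:def} gives the definitions and Section~\ref{sec:results} the statements. Sections~\ref{sec:construction} and~\ref{sec:binary} prove the lower bound. Section~\ref{sec:greedy} treats greedy LZ-End and Section~\ref{sec:grammar} treats grammars. Section~\ref{sec:appended} covers phrases that end in an explicit character.

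\section{Definitions}\label{sec:def}
Logarithms have base two, and $n$ is assumed to be sufficiently large.

\paragraph{Strings, phrases, and boundaries.}
The interval $[l,r)$ of a string $S$ of length $n$ \emph{spells} $S[l:r)=S[l]\cdots S[r-1]$. A parsing cuts $S$ into nonempty phrases. Their endpoints, including $0$ and $n$, are its \emph{boundaries}. A word \emph{ends at} $b$ if it is a suffix of $S[0:b)$.

\paragraph{LZ77.}
A phrase is the first occurrence of a character or a copy of a source that starts earlier. The minimum number of phrases is $z(S)$. It is $\zno(S)$ if each source must lie entirely before its phrase. Such a phrase at most doubles the parsed prefix, so $\zno\ge\log n$.

\paragraph{LZ-End.}
In a legal LZ-End parsing, a phrase starting at $x$ is the first occurrence of a character or a word that ends at a boundary $b\le x$. The minimum number of phrases is $\zend(S)$. Always taking the longest such word gives $\zgr(S)$ phrases.

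\paragraph{Grammars.}
We write $g(S)$ for the least total length of the right-hand sides of an acyclic grammar generating only $S$. An \emph{AVL grammar} has binary rules in which the heights of the two symbols differ by at most one. We use three known facts.
\begin{itemize}
\item[(F1)] $\zend\le g$~\cite[Lemma~2.2]{Bille26}.
\item[(F2)] $g=O(\zno\log(2n/\zno))$~\cite{Rytter03,Charikar05}.
\item[(F3)] In an AVL grammar, a variable whose expansion has length $N\ge2$ has height $O(\log N)$. Adding $O(\log N)$ rules yields an AVL variable for a given substring of that expansion, or for the concatenation of two expansions of total length $N$~\cite{Rytter03}.
\end{itemize}

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:lower}
There is a constant $C$ such that, whenever $C\log n\le k\le n/\log^2n$, some binary string $T$ of length $n$ satisfies $\zno(T)\le k$ and
\[
\zend(T)=\Omega\!\left(\frac{k\log(n/k)}{\log\bigl(2+\log(n/k)/\log k\bigr)}\right).
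\]
\end{theorem}

The two upper bounds hold over every alphabet.

\begin{theorem}\label{thm:greedy}
Every string of length $n$ satisfies $\zgr=O(z\log(2n/z))$.
\end{theorem}

\begin{theorem}\label{thm:grammar}
Every string of length $n$ with $\zno=k$ satisfies $g=O(k\log n/D(n,k))$, where
\[
D(n,k)=1+\frac{(\log\log n)^2}{\log k}+\log\frac{\log\log n}{\log\log k}.
\]
\end{theorem}

\subsection{Consequences for the Worst Case}

\begin{corollary}
Take maxima over binary strings of length $n$ with $\zno\le k$, where $k\ge C\log n$.
\begin{enumerate}
\item[(a)] If $n^\varepsilon\le k\le n/\log^2n$, the maxima of $\zend$, $\zgr$, and $g$ are $\Theta_\varepsilon(k\log(n/k))$.
\item[(b)] If $\log k=(\log n)^{o(1)}$, the maxima of $\zend$ and $g$ are $o(k\log n)$.
\item[(c)] If $k=(\log n)^{O(1)}$, the maxima of $\zend$ and $g$ are $\Theta(k\log n/\log\log n)$.
\end{enumerate}
Over strings of all lengths with $\zno\le k$, the maxima of $\zend$ and $g$ are $\Theta(k^2/\log k)$.
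\end{corollary}
\begin{proof}
All the upper bounds are monotone in the number of phrases, up to constant factors. Also $z\le\zno$ and $\zend\le\min(g,\zgr)$. In (a), the denominator in Theorem~\ref{thm:lower} is $O_\varepsilon(1)$, and Theorem~\ref{thm:greedy} and (F2) match the bound. In (b), $D(n,k)\to\infty$. In (c), $D(n,k)=\Omega(\log\log n)$, and Theorem~\ref{thm:lower} matches.

For the last claim, let $\zno=k$. If $k\le\log^2n$, then $D(n,k)\ge\frac14\log k$ and $\log n\le k$. Otherwise (F2) gives $g=O(k^{3/2})$. The lower bound is Theorem~\ref{thm:lower} with $n=2^{\lfloor k/C\rfloor}$.
\end{proof}

\section{Construction over a Growing Alphabet}\label{sec:construction}
Fix positive integers $k,w,\tau$ and put $H=w\tau$. Let $K$ be a multiple of $2^{w+1}$ with $K\tau\ge k$. The alphabet consists of leaves $\alpha_t$ for $t\in\mathbb Z_K$, rulers $\rho_1,\dots,\rho_H$, and separators $\#_1,\dots,\#_k$.

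Put $Y_0(t)=\alpha_t$. For $1\le j\le H$, let $d_j=(-j)\bmod w$. Exactly one of the residues $t$ and $t-2^{d_j}$ has a zero in bit $d_j$. Call it $t_0$, call the other $t_1$, and set
\[
Y_j(t)=Y_{j-1}(t_0)\,\rho_j\,Y_{j-1}(t_1).
\]
We view $Y_j(t)$ as a \emph{node} of height $j$ in a complete binary tree. Its length is $2^{j+1}-1$.

\begin{lemma}\label{lem:tiers}
For each $j$, the $K$ strings $Y_j(t)$ are distinct. If $j$ is a positive multiple of $w$, then $Y_j(t)$ and $Y_j(t-1)$ differ in only one node of height $j-w$.
\end{lemma}
\begin{proof}
By induction, $Y_j(t)$ determines the set $\{t,t-2^{d_j}\}$. This set determines $t$, because $2^{d_j+1}<K$.

For the second claim we show that $Y_j(t)$ and $Y_j(t-2^{d_j})$ differ in only one node of height $j-w+d_j$. They share the child $Y_{j-1}(t-2^{d_j})$, on the same side. If $d_j=w-1$, we are done. Otherwise $d_{j-1}=d_j+1$. The other children are then $Y_{j-1}(t)$ and $Y_{j-1}(t-2^{d_{j-1}})$, and induction applies.
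\end{proof}

A \emph{query} is a prefix of some $Y_H(t)$ that ends in a leaf. We choose queries $Q_1,\dots,Q_k$ below and define
\[
\mathcal S=\Bigl(\prod_{i=0}^{\tau}\ \prod_{t=0}^{K-1}Y_{iw}(t)\Bigr)\,Q_1\#_1\cdots Q_k\#_k .
\]
Its length is at most $(2K+k)2^{H+1}$.

\paragraph{LZ77 parsing of $\mathcal S$.}
The leaves take $K$ phrases. For $i\ge1$, the string $Y_{iw}(0)$ consists of $2^w$ earlier nodes and $2^w-1$ rulers, so it takes at most $K$ phrases. Each further $Y_{iw}(t)$ takes at most three, by Lemma~\ref{lem:tiers}. Each query with its separator takes two. Hence
\begin{equation}\label{eq:zno}
\zno(\mathcal S)\le K+4K\tau+2k .
\end{equation}

\paragraph{Signatures.}
Put $h=\lceil\log 2\tau\rceil$, so that $K2^h\ge2k$. Let $j\in[h,H]$ be a multiple of $h$. Let $X$ and $V$ be the ancestors of heights $j$ and $j-h$ of the last leaf of a query. Suppose that this leaf lies in the right child of $X$. Then the query has a \emph{signature} at height $j$, consisting of
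\begin{itemize}
\item the number $j$,
\item the string spelled by the left child of $X$, and
\item the rank of $V$ among the $2^{h-1}$ nodes of height $j-h$ in the right child of $X$.
\end{itemize}

\begin{lemma}\label{lem:signatures}
The queries can be chosen to have at least $\frac k4\lfloor H/h\rfloor$ distinct signatures.
\end{lemma}
\begin{proof}
Choose the queries independently, with $t$ and the last leaf uniform. A uniformly chosen child of a node with uniform index again has a uniform index. So the index of $X$ is uniform, and it is independent of the position of the leaf within $X$. By Lemma~\ref{lem:tiers}, the left child of $X$ is uniform over $K/2$ distinct strings.

There are thus $K2^h/4$ possible signatures at height $j$. A query has a given one with probability $p=2/(K2^h)\le1/k$. Some query has it with probability $1-(1-p)^k\ge kp/2$. The expected number of distinct signatures at height $j$ is therefore at least $k/4$. Sum over $j$.
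\end{proof}

\section{Construction with Binary Strings}\label{sec:binary}
We use the code of~\cite{Bille26}. Number the symbols from $0$ in order of first appearance, using $b=\lceil\log(K+H+k)\rceil$ bits. The symbol with number $\beta_1\cdots\beta_b$ receives the codeword
\[
1111\,0\beta_1\,0\beta_2\cdots0\beta_b\,00
\]
of length $c=2b+6$. Write $E$ for the encoding. Let $T$ be $E(\mathcal S)$ padded with zeros to length $n$. Every occurrence of $1111$ in $T$ starts a codeword.

\subsection{LZ77 Upper Bound}
Copies in $\mathcal S$ remain copies in $T$. The first codeword takes at most $c$ phrases. Each later new codeword takes three: its common prefix with the preceding number's codeword, a $1$, and a run of zeros found in the first codeword. The padding takes $O(\log n)$ phrases by doubling. By~\eqref{eq:zno},
\begin{equation}\label{eq:znobin}
\zno(T)=O(K\tau+c+\log n).
\end{equation}

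\subsection{LZ-End Lower Bound}
Fix any legal LZ-End parsing of $T$.

\begin{lemma}\label{lem:charge}
Suppose that $W$ ends at a boundary and $1\le m<|W|$. Then there are $0<l\le m<r\le|W|$ and a phrase of length $r-l$ such that $W[0:r)$ ends at the end of this phrase.
\end{lemma}
\begin{proof}
Take the least $r>m$ such that $W[0:r)$ ends at a boundary. Take the first such boundary, and consider the phrase ending there. If that phrase had length at least $r\ge2$, it would be a copy, and $W[0:r)$ would end at the earlier boundary where its source ends. So its length is $r-l$ for some $l>0$. Now $W[0:l)$ ends at the start of the phrase, so $l\le m$ by the choice of $r$.
\end{proof}

\begin{lemma}\label{lem:distinct}
The number of phrases is at least the number of distinct signatures.
\end{lemma}
\begin{proof}
For each signature choose a query $Q_i$ that has it, with nodes $X$ and $V$ and height $j$. The codeword $E(\#_i)$ has no earlier occurrence, so some boundary lies strictly inside it. Let $W$ be the text from the start of $E(X)$ in this query up to that boundary. The symbol just before $V$ is a ruler with index in $(j-h,j]$. Let $m$ be the position in $W$ of the last bit of its codeword. Charge the signature to the phrase given by Lemma~\ref{lem:charge}. This phrase lies within an occurrence of $W[0:r)$ and contains bit $m$ of it.

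Suppose that two signatures are charged to one phrase, with data $(j,W,m,r)$ and $(j',W',m',r')$. The occurrences of $W[0:r)$ and $W'[0:r')$ end at the same place. Both begin with $1111$, so both are aligned with the codewords of $T$.

Assume first that $j'<j$, so that $j'\le j-h$. The occurrence of $W'[0:r')$ contains bit $m$ of $W$, and hence the entire codeword that this bit finishes. That codeword belongs to a ruler with index greater than $j'$. But every complete codeword of $W'$ belongs to a node of height $j'$, a contradiction. By symmetry, $j=j'$.

Each of $W[0:r)$ and $W'[0:r')$ contains $E(\rho_j)$ exactly once, at offset $(2^j-1)c$. One word is a suffix of the other, so they are equal. Thus $r=r'$ and the left children agree. Finally, $m<r\le m+2^{j-h+1}c$, and consecutive ranks have values of $m$ exactly $2^{j-h+1}c$ apart. So $r$ determines the rank, and the two signatures are equal.
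\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}
It suffices to achieve $\zno(T)=O(k)$ for $2\log n\le k\le n/\log^2n$, since we can then divide $k$ by a constant. For a large constant $C_0$, set
\[
H_0=\Bigl\lfloor\log\frac{n}{k\log k}\Bigr\rfloor-C_0,\qquad
w=\min\bigl(H_0,\lfloor\log(k/H_0)\rfloor\bigr),\qquad
\tau=\lfloor H_0/w\rfloor .
\]
Since $\log k\le\sqrt{n/k}$, we have $H_0=\Theta(\log(n/k))$, which tends to infinity with $n$. Also $w\ge1$ and $H_0/2\le H\le H_0$. Let $K$ be the least multiple of $2^{w+1}$ with $K\tau\ge k$. As $2^{w+1}\le2k/\tau$, we have $K\tau\le3k$.

It follows that $c=O(\log k)$ and $|E(\mathcal S)|\le7k\cdot2^{H+1}c\le n$. So $T$ is defined, and~\eqref{eq:znobin} gives $\zno(T)=O(k)$. Since $h\le\log H+2\le H$, Lemmas~\ref{lem:signatures} and~\ref{lem:distinct} give
\[
\zend(T)=\Omega\bigl(kH_0/\log2\tau\bigr).
\]
If $k\ge H_0^2$, then $\tau=O(1+H_0/\log k)$. If $k<H_0^2$, then $\log2\tau\le\log2H_0=O(\log(H_0/\log k))$. In both cases the theorem follows. \qed

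\section{Upper Bound for Greedy LZ-End}\label{sec:greedy}
In this section, \emph{phrase} and \emph{boundary} refer to the greedy LZ-End parsing of $S$ unless stated otherwise. We use only two of its properties.
\begin{itemize}
\item[(G1)] If $b\le x$ are boundaries, $q<n$, and $S[x:q)$ ends at $b$, then there is no boundary in $(x,q)$.
\item[(G2)] Each phrase without its last character occurs entirely before the phrase.
\end{itemize}
Put $N=\lceil2n/z\rceil$. We show that there are $O(z\log N)$ phrases.

\subsection{Blocks and Cells}
Consider the boundaries of an optimal LZ77 parsing with overlaps, together with the multiples of $N$. For each of these positions, cut $S$ at the nearest boundary on either side, or at the position itself if it is a boundary. This produces $O(z)$ parts. A part $[a,c)$ that is not a single phrase has length at most $N$ and lies inside a copied LZ77 phrase. So there is a $p\ge1$ with $S[i]=S[i-p]$ for all $i\in[a,c)$.

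Cut such a part once more, at the first boundary $x^*\ge a$ with $c-x^*\le p$. Call $[a,x^*)$ a \emph{periodic block} and $[x^*,c)$ a \emph{plain block}. Empty blocks are omitted.

\begin{lemma}\label{lem:periodic}
A periodic block contains $O(\log N)$ phrases.
\end{lemma}
\begin{proof}
Let $x\in[a,x^*)$ be a boundary and let $x'$ be the next one. Let $t$ be the largest multiple of $p$ with $t\le\min(x-a+p,\,c-1-x)$. Then $S[x:x+t)$ ends at $x$, so $x'\ge x+t$ by (G1). If the first term is the minimum, then $x'-a>2(x-a)$. Otherwise $c-x'\le p$, and so $x'=x^*$.
\end{proof}

It remains to count the phrases in plain blocks. We partition $S$ into \emph{cells}. Each single-phrase part is a cell, and so is each plain block. A periodic block $[a,x^*)$ is divided into cells at the positions $x^*-p,x^*-2p,\dots$ that exceed $a$. We call these positions \emph{virtual}. All other cell endpoints are boundaries.

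For each cell $[a,c)$, fix an occurrence of $S[a:c-1)$ that lies entirely before $a$. For a single phrase use (G2). For all other cells use the shift by $p$.

A nonempty interval $[l,r)$ is \emph{primary} if $(l,r]$ contains a cell endpoint. Otherwise it lies in $[a,c-1)$ for some cell $[a,c)$, and we move it to the corresponding place in the fixed occurrence. Repeating this leads to a primary interval, its \emph{root}. Two intervals are \emph{equivalent} if they have the same root.

Equivalent intervals spell the same string. Their corresponding subintervals are also equivalent, since a subinterval can follow every move. Let $\nu(I)$ be the size of the class of $I$. Then $\nu(I')\ge\nu(I)$ whenever $I'\subseteq I$.

\begin{lemma}\label{lem:disjoint}
Distinct equivalent intervals are disjoint.
\end{lemma}
\begin{proof}
Take a leftmost overlapping pair $I,J$. If neither is primary, they lie in the same cell, and one move gives such a pair further left. If $I$ is primary, then $J$ is not, and $I$ is the root of $J$. But the root of $J$ lies entirely before the cell of $J$.
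\end{proof}

\subsection{Canonical Copies}
Give the positions of $S$ priorities by a uniformly random permutation. The \emph{anchor} of $I$ is the position of least priority covered by the class of $I$. The \emph{home} of $I$ is the member of the class that contains the anchor. It is unique by Lemma~\ref{lem:disjoint}. Anchor and home depend only on the class.

Let $I'$ be $I$ with one end position removed. The pair $(I,I')$ is \emph{stable} if the two intervals have the same anchor and the home of $I'$ is the corresponding subinterval of the home of $I$. Call $I$ \emph{rare} if $\nu(I)\le N^2$. An interval that contains a rare interval is rare.

\begin{lemma}\label{lem:stable}
List by length the rare prefixes, or the rare suffixes, of length at most $N$ of a fixed interval. The expected number of unstable consecutive pairs is at most $3\ln N$.
\end{lemma}
\begin{proof}
Consider a pair $(I,I')$ with $|I|=\ell$. By Lemma~\ref{lem:disjoint}, the two classes cover $\ell\nu(I)$ and $(\ell-1)\nu(I')$ positions. The subintervals corresponding to $I'$ in the members of the class of $I$ cover $(\ell-1)\nu(I)$ positions common to both. If both anchors are among these positions, the pair is stable. So it is unstable with probability at most
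\[
\frac1\ell+1-\frac{\nu(I)}{\nu(I')}\le\frac1\ell+\ln\frac{\nu(I')}{\nu(I)}.
\]
The sum over the list is at most $\ln N+\ln N^2$.
\end{proof}

Each rare, non-primary interval of length at most $N$ that begins at the start of a cell defines a \emph{mark}. The mark is the pair formed by its anchor and the left endpoint of its home. By Lemma~\ref{lem:stable}, one cell contributes $O(\log N)$ distinct marks in expectation. In a periodic block, the cells of length $p$ have equivalent non-primary prefixes, so only the first two cells matter. The expected number of marks is therefore $O(z\log N)$.

\subsection{Counting the Phrases}
In a plain block $[a,c)$, put $e=c-1$. Take every second boundary in $[a,e)$, starting with $a$, and call these the \emph{samples}. The \emph{window} of a sample $x$ is $[x,e)$. It suffices to bound the number of samples by $O(z\log N)$.

\begin{lemma}\label{lem:pass}
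If $x<x'$ are consecutive samples of a plain block, there is a $y\in(x,x']$ such that $[y,e)$ is equivalent to a non-primary interval beginning at the start of a cell.
\end{lemma}
\begin{proof}
The window of $x$ is not primary, so its root $[x-\delta,e-\delta)$ lies before $a$. Let $b$ be the last cell endpoint in $(x-\delta,e-\delta]$, and put $y=b+\delta$. We show that $y\le x'$. Then $[y,e)$ is equivalent to $[b,e-\delta)$, which is as required.

If $b$ is a boundary, then $y\le x'$ by (G1). Otherwise $b$ is virtual in a periodic block $[a',c')$, and $c'\le a$. Let $x''$ be the boundary between $x$ and $x'$. We have $x''-\delta\ge a'$. This is clear if $x-\delta\ge a'$, and otherwise it follows from (G1) applied to the boundary $a'$. If $x''<y$, then $S[x'':y)=S[x''-\delta:b)$ is a substring of the periodic block. It also ends at $c'$, because $c'-b$ is a multiple of the period. A second use of (G1) gives $y\le x'$.
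\end{proof}

\begin{lemma}\label{lem:frequent}
Only $O(z)$ samples have a window that is not rare.
\end{lemma}
\begin{proof}
Discard the last sample of each block. For every other sample $x$, with successor $x'$, consider the string $S[x:x')$. These strings are pairwise distinct. Indeed, if two were equal, the later would end at an earlier boundary and still have a boundary strictly inside it, contrary to (G1).

If the window of $x$ is not rare, then $S[x:x')$ has length at most $N$ and more than $N^2$ occurrences. There are at most $N\cdot n/N^2\le z$ such strings.
\end{proof}

In each plain block, the unstable pairs divide the rare suffixes of $[a,e)$ into groups. The samples whose windows belong to one group form a \emph{run}. By Lemma~\ref{lem:stable}, the expected number of runs is $O(z\log N)$.

A run $x_1<\dots<x_t$ has an anchor $\pi$ and a shift $\theta$. For every $x\in[x_1,x_t]$, the interval $[x,e)$ has anchor $\pi$ and home $[x+\theta,e+\theta)$. Put $u_i=x_i+\theta$, so that $u_t\le\pi<e+\theta$. Call $[u_1,u_t]$ the \emph{span} of the run. For $i<t$ we have two facts.
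\begin{itemize}
\item[(R1)] There is a mark $(\pi,v_i)$ with $v_i\in(u_i,u_{i+1}]$.
\item[(R2)] If the span of an earlier run with anchor $\pi$ contains $u_i$, then that span ends at or before $u_{i+1}$.
\end{itemize}
For (R1), take $y$ from Lemma~\ref{lem:pass} and put $v_i=y+\theta$.

For (R2), let the earlier span end at $u'$, and let $x'\le x_i$ be the last sample of that run. Since $u'\le\pi$, the interval $[u_i,u')$ lies in the home of the first window of the earlier run, and also in the home of $[x_i,e)$. The first inclusion shows that $S[u_i:u')$ ends at $x'$. The second shows that it equals $S[x_i:u'-\theta)$. Now (G1) gives $u'-\theta\le x_{i+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
For each anchor $\pi$ we maintain a family of closed intervals. Initially it holds $[v,v]$ for every mark $(\pi,v)$. Process the runs in text order. For each run, delete from its anchor's family all intervals contained in its span, and insert the span. Every mark stays covered by an interval in the family of its anchor.

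Consider a run with $t$ samples just before it is processed. For $2\le i\le t-2$, choose an interval $J_i$ of the family that contains $v_i$. By (R2), $J_i$ does not contain $u_{i-1}$. It does not extend beyond $u_{i+2}$ either, for then it would contain $u_{i+1}$ and violate (R2). So $J_i$ is deleted. Moreover $J_i\ne J_{i'}$ for $i'\ge i+2$, since $v_{i'}>u_{i+2}$. The run therefore deletes at least $(t-3)/2$ intervals.

The total number of deletions is at most the number of marks plus the number of runs. Hence the number of samples with rare windows is at most twice the number of marks plus five times the number of runs. The number of samples does not depend on the priorities, so taking expectations bounds it by $O(z\log N)$. Lemmas~\ref{lem:periodic} and~\ref{lem:frequent} account for the remaining phrases.
\end{proof}

\section{Upper Bound for Grammars}\label{sec:grammar}
In this section, phrases and boundaries belong to a non-overlapping LZ77 parsing $f_1\cdots f_k$ of $S$. The boundaries are $p_1<\dots<p_{k+1}$, and each copied phrase has a fixed source.

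\subsection{Splitting Intervals}
Let $I$ be an interval of length at least two. While it has no boundary strictly inside, it lies in a copied phrase, and we move it to the source. When this stops, let $p_s$ be the last boundary strictly inside it. We call $s$ the \emph{splitter} of $I$, and the parts on the two sides of $p_s$ its \emph{children}. We identify intervals that are related by moves, since they spell the same string and split in the same way. Two facts follow directly from the definition.
\begin{itemize}
\item[(S1)] The splitter of a child is smaller than the splitter of its parent.
\item[(S2)] If the split point of $I$ is strictly inside a subinterval $J$, then $J$ has the same splitter and split point. Otherwise $J$ moves along with $I$ into one of the children.
\end{itemize}

Each phrase $f_s$ has two \emph{arms}: $s^+$ at $p_s$, facing right, and $(s+1)^-$ at $p_{s+1}$, facing left. For an arm $u$, let $t(u)$ be the index of its boundary. Let $u[d]$ be the interval of length $d$ that extends from this boundary in the direction of $u$.

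Let $d_0=d_0(u)$ be the length of the phrase of $u$, and let $s_0$ be the index of the other boundary of that phrase. While $d_i>1$, let $s_{i+1}$ be the splitter of $u[d_i]$, and let $d_{i+1}$ be the length of its child on the side of $u$. We have $t(u)>s_1>s_2>\cdots$. The intervals $u[d_i]$, each regarded as belonging to $u$, are the \emph{pieces} of $u$. By (S2),
\begin{equation}\label{eq:range}
u[d]\text{ has splitter }s_{i+1}\text{ and child }u[d_{i+1}]\qquad\text{whenever }d_{i+1}<d\le d_i .
\end{equation}
Let $v$ be the arm at $p_{s_i}$ that faces the direction opposite to $u$. By (S2), $u[d_i]$ is identified with $v[d_i]$. We call $u$ and $v$ the \emph{end arms} of the piece $u[d_i]$.

\begin{lemma}\label{lem:children}
Let $\sigma$ be a piece with splitter $s$ and end arms $x$ and $y$, where $x$ faces right. The left child of $\sigma$ is the longest piece of $x$ shorter than $\sigma$, and has end arms $x$ and $s^-$. The right child is the longest piece of $y$ shorter than $\sigma$, and has end arms $s^+$ and $y$.
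\end{lemma}
\begin{proof}
Write $\sigma=u[d_i]$, and let $v$ be its other end arm. For the child on the side of $u$, the claim is the definition. For the other child, split $v[d_i]$ instead. If $d_i\le d_0(v)$, apply~\eqref{eq:range} to $v$. Otherwise $v$ faces left, because a right child always lies within one phrase. Then $v[d_i]$ is split at the start of the phrase of $v$, and the child is $v[d_0(v)]$.
\end{proof}

\subsection{One Range of Lengths}
For $r\ge1$, the \emph{$r$-letter} of an arm is its longest piece of length at most $r$. There are $2k$ of them. The $1$-letters are characters, and for $r\ge n$ the $r$-letters are the phrases.

Fix an integer $\Delta\ge\log k$, and put $r'=2^\Delta r$. Call $s$ \emph{active for $r$} if it is the splitter of a piece of length at most $r'$ whose children are both longer than $r$.

\begin{lemma}\label{lem:step}
Suppose that $a$ indices are active for $r$, and let $B\ge2$. Given variables for all $r$-letters, we can obtain variables for all $r'$-letters by adding
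\[
O\bigl((k\log k+a\Delta)B+k\Delta/\log B\bigr)
\]
rules.
\end{lemma}
\begin{proof}
An $r'$-letter of length at most $r$ is already an $r$-letter. To treat the others, define a sequence of strings $\word(I)$ for each interval $I$. If $|I|\le r$, its only entry is the string spelled by $I$. Otherwise it is the concatenation of the words of the two children.

By Lemma~\ref{lem:children}, every entry in the word of a piece longer than $r$ is an $r$-letter. We treat these entries as terminal symbols. If the piece has length at most $r'$, its word has at most $k2^\Delta+1$ entries. Indeed, the recursion has depth at most $k$ by (S1), and each depth has at most $2^\Delta$ intervals longer than $r$.

We need one observation. If $J$ is a prefix of $I$, then $\word(J)$ without its last entry is a prefix of $\word(I)$. This is trivial when $|J|\le r$. Otherwise, by (S2), either $J$ is a prefix of the left child of $I$, or $J$ has the same left child and its right child is a prefix of the right child of $I$. Induction applies in both cases. The mirrored statement holds for suffixes.

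\emph{Chain words.} The $r$-letter of an arm $x$ has a second end arm, located at some $p_s$. If $s<t(x)$, the \emph{successor} of $x$ is the arm at $p_s$ that faces the same way as $x$, provided it exists. The \emph{chain word} of $x$ lists the $r$-letters of $x$ and its iterated successors, in the direction that $x$ faces. It has at most $k$ entries. It arises from the chain word of the successor by adding one entry.

\emph{Core words.} For an active $s$, consider all pieces that make it active. Let $X_s^-$ be the longest of their left children and $X_s^+$ the longest of their right children. Put $C_s=\word(X_s^-)\word(X_s^+)$.

We claim that the word of any piece $\sigma$ with $r<|\sigma|\le r'$ is a concatenation of $O(1)$ parts. Each part is a single letter, a substring of a chain word, or a substring of $C_s$ for an active $s$ no larger than the splitter of $\sigma$.

To see this, descend from $\sigma$ to its long child as long as exactly one child is longer than $r$. By Lemma~\ref{lem:children}, discarding a left child removes the $r$-letter of the current right-facing end arm and replaces that arm by its successor. So the children discarded on the left form a prefix of one chain word. Likewise, those discarded on the right form a suffix of one chain word. The descent stops at a piece whose children are both letters or both longer than $r$. In the latter case its splitter $s$ is active. Its children are a suffix of $X_s^-$ and a prefix of $X_s^+$. By the observation, its word without the first and last entries is a substring of $C_s$. This proves the claim.

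\emph{The grammar.} By (F3), AVL variables for all chain words cost $O(k\log k)$ rules. Next build the words $C_s$ in increasing order of $s$. The pieces $X_s^\pm$ have splitters smaller than $s$, so the claim and (F3) give $C_s$ with $O(\Delta)$ rules. We now have an AVL grammar of size $O(k\log k+a\Delta)$ and height $O(\Delta)$.

Expand each of its variables for $\lfloor\log B\rfloor$ levels, which gives a sequence of at most $B$ symbols. Add variables for all prefixes and suffixes of this sequence. This costs $O(B)$ rules per variable. A prefix of an expansion is now one tabulated prefix followed by a prefix of a symbol at least $\lfloor\log B\rfloor$ levels lower. So it is a concatenation of $O(1+\Delta/\log B)$ symbols, and the same holds for suffixes. Any longer-than-one substring is a suffix of one child followed by a prefix of the other, at the lowest node containing it. By the claim, each $r'$-letter therefore costs $O(1+\Delta/\log B)$ further rules.
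\end{proof}

\subsection{Few Boundaries Are Active}
Put $m=\lceil(\log n)/\Delta\rceil$ and define \emph{thresholds} $r_i=2^{i\Delta}$ for $0\le i\le m$. Let $a_i$ be the number of indices active for $r_i$.

\begin{lemma}\label{lem:active}
Let $A\ge2$, and let $q\ge1$ and $c\ge\lfloor\log k/\log A\rfloor$ be integers. Then
\[
\sum_{i<m}a_i=O\!\left(kA\log k\binom{c+q}{q}+\frac{km}{q}\right).
\]
\end{lemma}
\begin{proof}
Consider only pieces of length at least two. The \emph{level} of a piece is the number of thresholds smaller than the length of its shorter child. If $s$ is active for $r_i$, then some piece has splitter $s$ and level $i+1$. So it suffices to count the pairs (splitter, level) that occur.

\emph{Predecessors.} Let $\sigma=u[d_i]$ with $i\ge1$. Let $s=s_{i+1}$ be its splitter and $v$ its other end arm, and put $e=d_i-d_{i+1}$. If $d_i\le d_0(v)$, the \emph{predecessor} of $\sigma$ is the shortest piece of $v$ of length at least $d_i$. By~\eqref{eq:range}, it has splitter $s$, one child of length $e$, and one of length at least $d_{i+1}$. If $d_i>d_0(v)$, then $s=t(v)-1$ and $e=|f_s|$. The predecessor is then a dummy piece of $v$ with splitter $s$ and child lengths $|f_s|$ and $\infty$. We need one dummy for each $s$.

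In both cases, the shorter child of the predecessor has length between $\min(e,d_{i+1})$ and $e$. So the level of the predecessor is at least that of $\sigma$. The difference is at most the number of thresholds in $[d_{i+1},d_i)$. These ranges are disjoint for a fixed arm. The sum of all level differences is therefore at most $2k(m+1)$.

\emph{Ages.} A piece of the arm $u$ with splitter $s$ has \emph{age} $t(u)-s\in[1,k]$. Since $t(v)=s_i$, the predecessor $\sigma'$ of $\sigma$ satisfies
\[
\age(u[d_i])=\age(u[d_{i-1}])+\age(\sigma').
\]
Call a piece a \emph{seed} if it is a dummy, if it is the first piece of its arm, or if $\age(\sigma')>\age(\sigma)/A$. Ages increase along an arm. At a seed of the last kind they grow by a factor greater than $1/(1-1/A)\ge\exp(1/A)$. So the number of seeds is $R=O(kA\log k)$.

Passing from any other piece to its predecessor divides the age by at least $A$. Every piece thus reaches a seed in at most $c$ predecessor steps. Call this number of steps its \emph{depth}.

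\emph{A sweep.} The depth of an occurring pair $(s,j)$ is the least depth of a piece with splitter $s$ and level $j$. At most $R$ pairs have depth zero. For every other pair, choose a piece of least depth and draw an edge to the pair of its predecessor. That pair has the same splitter and smaller depth, and hence a strictly higher level. The edges have total length at most $2k(m+1)$.

The \emph{state} of a pair $(s,j)$ of positive depth is a multiset. For each edge with splitter $s$ that spans the gap between levels $j$ and $j+1$, it contains the depth of the lower endpoint. At most $2k(m+1)/q$ pairs have states with more than $q$ elements.

To count the other pairs, fix $s$ and visit its pairs from the highest level downwards. Passing a pair of depth $d>0$ removes one element $d$ from the state and adds only elements larger than $d$. So the vector of multiplicities of $1,\dots,c$ decreases lexicographically. No state can repeat until we pass a pair of depth zero. The highest pair has depth zero, so over all $s$ there are at most $R$ such stretches. Each contains at most $\binom{c+q}{q}$ states with at most $q$ elements. The number of pairs is thus at most $R+R\binom{c+q}{q}+2k(m+1)/q$.
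\end{proof}

\subsection{Proof of Theorem~\ref{thm:grammar}}
Put $L=\log n\le k$. If $\log k>L^{1/8}$, then $D(n,k)=O(1)$ and (F2) suffices. Otherwise set
\[
\Delta=A=\lceil L^{1/4}\rceil,\qquad
c=\Bigl\lfloor\frac{4\log k}{\log L}\Bigr\rfloor\ge4,\qquad
q=\Bigl\lfloor\max\Bigl(L^{1/(4c)}-1,\ \frac{\log L}{4\log(c+1)}\Bigr)\Bigr\rfloor .
\]
Then $q\le L^{1/16}$ and
\[
\binom{c+q}{q}\le\min\bigl((q+1)^c,(c+1)^q\bigr)\le L^{1/4}.
\]
Since $c+1\le\log k$, the two terms in the definition of $q$ give $D(n,k)=O(\log(q+2))$. If $q<4$, then (F2) again suffices, so assume $q\ge4$.

We have $m=\Theta(L^{3/4})$. Lemma~\ref{lem:active} gives
\[
\sum_{i<m}a_i=O(kL^{5/8}+km/q)=O(km/q).
\]
Apply Lemma~\ref{lem:step} with $B=\sqrt q$ to $r_0,\dots,r_{m-1}$ in turn. This starts from the characters and ends with a variable for every phrase. One more rule of length $k$ generates $S$. The total size is
\[
O\Bigl(mk\sqrt q\,\log k+\frac{km\Delta}{\sqrt q}+\frac{km\Delta}{\log q}\Bigr)
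=O\Bigl(kL^{29/32}+\frac{kL}{\log q}\Bigr)
=O\Bigl(\frac{kL}{D(n,k)}\Bigr).
\]
\qed

\section{Phrases with an Appended Character}\label{sec:appended}
In the original definition of LZ-End~\cite{KN13}, a phrase is a possibly empty word that ends at an earlier boundary, followed by one explicit character.

\begin{corollary}
Theorems~\ref{thm:lower} and~\ref{thm:greedy} also hold for optimal and greedy LZ-End under this convention. In particular, the worst-case ratio of the original greedy LZ-End parsing to LZ77 is $\Theta(\log n)$, even for binary strings.
\end{corollary}
\begin{proof}
A parsing of this kind with $t$ phrases yields a legal parsing in our sense with at most $2t$ phrases~\cite[Lemma~5.1]{Bille26}. This transfers Theorem~\ref{thm:lower}. The greedy parsing of this kind satisfies (G1) and (G2), which are all that Section~\ref{sec:greedy} uses. The treatment of the last phrase is immaterial, because (G1) is required only for $q<n$.
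\end{proof}

\end{document}
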